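\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Counting Primaries in Orbifold Deconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the number of primaries of a deconstructed model in terms of the modular data of its orbifold. It holds for every twist group whose Abelian subgroups are generated by two elements. For nilpotent twist groups of odd order this condition is exact: when it fails, the fusion rules, conformal weights and characters of the orbifold do not determine that number. For Abelian twist groups of odd order we also decide when they determine the spectrum and the fusion rules of the deconstructed model.
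\end{abstract}

\section{Introduction}

Passing from a chiral algebra $\V$ to its orbifold $\V^G$ loses no information in principle, since $\V$ can be rebuilt inside the tensor category of $\V^G$-modules \cite{HKL,McR}. In practice one seldom knows that category. What one has are the \emph{numerical data} of the orbifold: the fusion rules, conformal weights, quantum dimensions and characters of its primaries. Bantay's orbifold deconstruction \cite{B19,B18,B20} works from these alone. It recovers the $G$-orbits of the primaries of $\V$, but leaves open the lengths of the orbits and the fusion rules of their individual members.

The lengths depend on certain $2$-cocycles, which for Abelian $G$ give rise to the untwisted stabilizers of Fuchs, Schellekens and Schweigert \cite{FSS}. They can be non-trivial as soon as $G$ contains $\Z_\ell\times\Z_\ell$ for a prime $\ell$. Divisibility conditions restrict them, and the Frobenius--Schur indicator fixes the length of an orbit of self-conjugate primaries \cite{B97}, \cite[(4.4)]{B18}. Otherwise even the number of primaries of $\V$ is expressed only through one unknown integer per orbit \cite[(4.2)]{B18}. Some loss is to be expected. Modular data do not determine a modular category \cite{MS,LT}, and the decomposition of a general condensable algebra does not determine the condensed theory \cite{GSW}. These results do not say what can be recovered for a given twist group.

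Say that $G$ has \emph{rank at most two} if it has no subgroup $\Z_\ell^3$, that is, if all its Abelian subgroups are generated by two elements. Examples are the finite subgroups of $\mathrm{SO}(3)$ and $\mathrm{SU}(3)$, the metacyclic groups and the groups $\mathrm{PSL}_2(\ell)$. For such $G$ we prove that the unknown cocycles drop out of the total:
\[
\#\{\text{primaries of }\V\}=|G|\sum_{p,q}w(o_p,o_q)\,|S_{pq}|^2 .
\]
Here $p$ and $q$ run over the primaries of the orbifold, $o_p$ is the order of the twisted sector containing $p$, and $w$ is an explicit function that depends neither on the model nor on $G$ (Theorem~\ref{thm:count}). The number of $g$-twisted modules is determined as well, for every $g$. The missing information is supplied by the twisted sectors, which the procedure of \cite{B19} sets aside.

We then show that this is as far as the numerical data go. Among nilpotent twist groups of odd order, they always determine the number of primaries exactly when the rank is at most two (Theorem~\ref{thm:nilp}). Among Abelian twist groups of odd order, they always determine the dimensions and weights exactly when $G$ is cyclic, and the fusion rules exactly when $G$ is trivial (Theorem~\ref{thm:ab}). Thus the case-by-case analysis suggested in \cite[Section~5]{B19} needs further input in general.

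Two ideas are borrowed. The first is the $\SL_3(\Z)$ symmetry of a partition function on the $3$-torus, familiar from \cite{DW}. A form of it for simple currents appears in \cite[(33)]{B98}, and another instance is the equality between the numbers of $g$-twisted and $g$-stable modules \cite{DLM,Bis}. The second is that charge conjugation need not come from a symmetry of the tensor category \cite{Dav}.

The next section collects the facts we need about orbifolds. Section~\ref{sec:count} derives the formula, Section~\ref{sec:limits} establishes its limits, and Section~\ref{sec:ex} works out two examples.

\section{Generalities on twisted traces}\label{sec:gen}

By a \emph{model} we mean a simple, self-contragredient, rational, $C_2$-cofinite vertex operator algebra of CFT type whose primaries (irreducible modules) other than the vacuum have positive conformal weight. The last condition is automatic in the unitary setting of \cite{B19}. The numerical data of a model determine its modular matrix $S$, which is symmetric and unitary.

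A \emph{twister} $\g$ of a model $\W$ is a fusion-closed set of primaries of integer weight and dimension. It generates a Tannakian category \cite{Del}, whose regular algebra is a model $\V$ with $\W=\V^G$ for a finite group $G$ acting faithfully \cite{HKL,McR}. These are the \emph{deconstructed model} and the \emph{twist group}. The algebra $\V$ is $g$-rational for all $g\in G$ \cite[Lemma~4.2]{ADJR}.

Let $M$ be an irreducible $g$-twisted $\V$-module. Its stabilizer $G_M$ centralizes $g$ and acts projectively on $M$ by operators $\phi_M(h)$, with a unitary cocycle $\vartheta_M$. The primaries of $\W$ are the multiplicity spaces $p=(M,\xi)$, where $M$ is taken up to the action of $G$ and $\xi$ runs over all irreducible $\vartheta_M$-characters of $G_M$ \cite{DRX,McR}. Those with the same $M$ form a \emph{block}. The conjugacy class $C$ of $g$ is the \emph{twist class} of $p$, and we write $p\in C$. We let $o_p$ be the order of $g$.

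These notions are visible in the numerical data \cite{B19,B18}. The block of $p$ consists of the primaries occurring in its fusion with members of $\g$. The twist classes are separated by the ratios $S_{\alpha p}/S_{0p}$ with $\alpha\in\g$. Finally, $o_p$ is the least $n$ such that the weights in the block of $p$ differ by multiples of $1/n$.\footnote{Indeed, $\phi_M(g)$ is proportional to $e^{\pm2\pi iL_0}$, and its $n$th power is a scalar only if $g^n=1$.}

For $h\in G_M$ consider the trace function
\[
T_{M,h}(v,\tau)=\Tr_M\big\{o(v)\,\phi_M(h)\,e^{2\pi i\tau(L_0-c/24)}\big\},\qquad v\in\V,
\]
where $o(v)$ is the zero mode of $v$. We use the following theorem of Dong, Li and Mason \cite{DLM}. For a fixed commuting pair $(g,h)$, the functions $T_{M,h}$ of the $h$-stable irreducible $g$-twisted modules are linearly independent. If $\cH(g,h)$ is their span, the usual action of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ maps $\cH(g,h)$ onto $\cH(g^ah^c,g^bh^d)$.\footnote{Some conventions invert one member of the pair. This affects nothing below.}

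An element $k\in G$ acts by $(kF)(v,\tau)=F(k^{-1}v,\tau)$. It maps $\cH(g,h)$ onto $\cH(kgk^{-1},khk^{-1})$ and commutes with $\SL_2(\Z)$. For a commuting triple put
\[
Z(g,h,k)=\Tr_{\cH(g,h)}(k).
\]
Thus $Z(g,1,1)$ is the number of irreducible $g$-twisted modules. The function $Z$ is multiplicative when a group acts factorwise on a tensor product.

\begin{lemma}\label{lem:sl3}
The function $Z$ is invariant under the action of $\SL_3(\Z)$ on commuting triples. If $H=\langle g,h,k\rangle$ can be generated by two elements, then $Z(g,h,k)$ depends only on $H$.
\end{lemma}

\begin{proof}
Since $k$ commutes with modular transformations, $Z$ is invariant under $\SL_2(\Z)$ acting on $(g,h)$. Next, $k$ sends $T_{M,h}$ to a multiple of $T_{k(M),h}$. For $k\in G_M$ the factor is the scalar $\varepsilon_M(h,k)$ defined by $\phi_M(k)\phi_M(h)\phi_M(k)^{-1}=\varepsilon_M(h,k)\phi_M(h)$. Hence
\begin{equation}\label{eq:eps}
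Z(g,h,k)=\sum_{M\colon h,k\in G_M}\varepsilon_M(h,k),
\end{equation}
summed over irreducible $g$-twisted modules. Each $\varepsilon_M$ is an alternating bicharacter of $\langle h,k\rangle$, so $Z$ is also invariant under $\SL_2(\Z)$ acting on $(h,k)$. These two subgroups generate $\SL_3(\Z)$.

Suppose that $H$ has two generators and exponent $e$. By the Smith normal form, every generating triple is equivalent to one of the form $(x,y,1)$. Two generating pairs differ by a matrix $m\in\mathrm{GL}_2(\Z/e)$. One checks this prime by prime: for a non-cyclic Sylow subgroup it is Nakayama's lemma, and for a cyclic one it is transitivity on unimodular vectors. Now $\operatorname{diag}(m,\det m^{-1})$ lifts to $\SL_3(\Z)$, so all generating triples of $H$ are equivalent.
\end{proof}

Let $\cH$ be the external direct sum of the spaces $\cH(g,h)$.

\begin{lemma}\label{lem:res}
Restricting to $v\in\W$ and summing the components identifies $\cH^G$, as a representation of $\SL_2(\Z)$, with the span of the trace functions $T_p$ of the primaries of $\W$. The $T_p$ with $p\in C$ span the invariants supported on pairs $(g,h)$ with $g\in C$.
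\end{lemma}

\begin{proof}
The map commutes with $\SL_2(\Z)$ and is unchanged by averaging over $G$. The part of $\cH$ belonging to the orbit of $M$ is induced from the span of the $T_{M,h}$ with $h\in G_M$. This span is the twisted group algebra of $G_M$ under conjugation, so the dimension of the invariants is the number of irreducible $\vartheta_M$-characters. On $\W$ we have
\begin{equation}\label{eq:Tp}
T_{M,h}=\sum_\xi\xi(h)\,T_{(M,\xi)},\qquad
T_{(M,\xi)}=\frac1{|G_M|}\sum_{h\in G_M}\overline{\xi(h)}\,T_{M,h}.
\end{equation}
So the invariants map onto the span of the $T_p$ in the block. The $T_p$ are linearly independent \cite{Zhu}, and comparing dimensions finishes the proof.
\end{proof}

A conjugation-invariant function $f$ on commuting pairs defines an operator $\hat f$ on $\cH^G$, which multiplies the $(g,h)$ component by $f(g,h)$. Inserting the projector onto invariants gives
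\begin{equation}\label{eq:trace}
\Tr\hat f=\frac1{|G|}\sum_{g,h,k}f(g,h)\,Z(g,h,k),
\end{equation}
where the sum runs over commuting triples. For $f=1$ this counts the primaries of $\W$.

The projector onto $g\in C$ is diagonal in the basis $T_p$, and conjugation by $S$ turns a condition on $g$ into one on $h$. So the indicator function of $C\times C'$ has trace
\begin{equation}\label{eq:overlap}
\langle C,C'\rangle=\sum_{p\in C,\;q\in C'}|S_{pq}|^2 .
\end{equation}
Inverting a class makes no difference here, because $|S_{p\bar q}|=|S_{pq}|$. These numbers are sums of the overlaps of \cite{B18}.

We shall also need permutation orbifolds. Let $\X$ be a model with $r_\X$ primaries and $c>0$, and let $g$ permute a finite set $\Omega$. By \cite{BDM}, the irreducible $g$-twisted modules $M$ of $\X^{\otimes\Omega}$ correspond to the labelings of the cycles of $g$ by primaries of $\X$. The lowest weight space of $M$ is the tensor product of those of the labels. The stabilizer acts linearly on $M$, permuting the factors of this space. We call this the \emph{standard} action. Its operator $\phi_M(h)$ is the unique choice of finite order with positive trace on the lowest weight space. Since $\varepsilon_M=1$, equation~\eqref{eq:eps} gives
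\begin{equation}\label{eq:perm}
Z(g,h,k)=r_\X^{\,|\Omega/\langle g,h,k\rangle|}.
\end{equation}
For a solvable permutation group, the orbifold of $\X^{\otimes\Omega}$ is again a model \cite{CM,BDM}.

\section{Counting the primaries}\label{sec:count}

The numerical data give access to \eqref{eq:trace}, in which $k$ is always summed over, whereas we want the single term $Z(1,1,1)$. Lemma~\ref{lem:sl3} allows us to choose $f$ so that all other terms cancel.

For a prime $\ell$ put $w_\ell(0,0)=1$, $w_\ell(i,i)=\ell^{3-6i}$ for $i\ge1$, and $w_\ell(i,j)=0$ for $i<j$. For $i>j$ put
\[
w_\ell(i,j)=\frac{\ell^{3-2i}}{\ell^2+1}\Big[(\ell^2+\ell+1)\kappa_j+(\ell^2-\ell+1)\ell^{-4i}\Big],
\qquad
\kappa_j=\begin{cases}-\ell^{-2},&j=0,\\ \ell^{-4j},&j\ge1.\end{cases}
\]
For $m=\prod\ell^{i_\ell}$ and $n=\prod\ell^{j_\ell}$ let $w(m,n)=\prod_\ell w_\ell(i_\ell,j_\ell)$.

\begin{lemma}\label{lem:w}
If $H$ is a finite Abelian group generated by two elements, then
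\[
\sum_{g,h\in H}w(\operatorname{ord}g,\operatorname{ord}h)=\frac1{|H|}.
\]
\end{lemma}

\begin{proof}
Both sides factorize over the Sylow subgroups, so let $H=\Z_{\ell^a}\times\Z_{\ell^b}$ with $a\le b$. Let $n_i$ be the number of elements of order $\ell^i$. For $i\le b$ we have $m_i:=n_0+\dots+n_i=\ell^{\min(i,a)+i}$. For $1\le j\le b$ the number
\[
e_j=\frac{m_j-\ell m_{j-1}}{(\ell-1)\ell^{2j-1}}
=\frac{n_j-(\ell-1)(n_0+\dots+n_{j-1})}{(\ell-1)\ell^{2j-1}}
\]
is $1$ if $j\le a$ and $0$ otherwise. It follows that, for $1\le i\le b$,
\[
\frac1{m_im_{i-1}}=\ell^{1-2i}\Big[n_0-(\ell^2-1)\sum_{j=1}^{i-1}\ell^{-2j}e_j-(\ell-1)\ell^{1-2i}e_i\Big],
\]
because the bracket is $\ell^{-2a}$ if $a<i$ and $\ell^{1-2i}$ otherwise. The bracket is linear in the $n_j$. The coefficient of $n_i$ is $-\ell^{2-4i}$, and that of $n_j$ for $j<i$ is
\[
\delta_{j0}-(1-\delta_{j0})(\ell+1)\ell^{1-4j}+(\ell^2-1)\sum_{j<s<i}\ell^{1-4s}+(\ell-1)\ell^{2-4i}.
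\]
Summing the geometric series, we find $\sum_jw_\ell(i,j)n_j=-1/(m_im_{i-1})$. The sum in the lemma therefore telescopes:
\[
1-\sum_{i=1}^b\frac{m_i-m_{i-1}}{m_im_{i-1}}=\frac1{m_b}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:count}
Let $\g$ be a twister whose twist group $G$ has rank at most two. Then the number of primaries of the deconstructed model is
\begin{equation}\label{eq:main}
r_\V=|G|\sum_{p,q}w(o_p,o_q)\,|S_{pq}|^2 .
\end{equation}
Moreover, for each twist class $C$ the numerical data determine the number of irreducible $x$-twisted $\V$-modules, $x\in C$. Equivalently, they determine the permutation character of $G$ on the primaries of $\V$.
\end{theorem}

\begin{proof}
Suppose that a conjugation-invariant function $f$ satisfies
\begin{equation}\label{eq:f}
\sum_{g,h\in H}f(g,h)=\frac{|H\cap C|}{|H|}
\end{equation}
for every Abelian subgroup $H$. Let $c(H)$ be the sum of $f(g,h)$ over the triples $(g,h,k)$ that generate $H$. Sorting all triples in $H$ by the subgroup they generate gives $\sum_{K\le H}c(K)=|H\cap C|$. By induction on $|H|$, it follows that $c(H)$ is the number of $x\in C$ with $\langle x\rangle=H$. By Lemma~\ref{lem:sl3}, $Z$ takes a single value $Z(H)$ on the triples generating $H$. So \eqref{eq:trace} becomes
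\begin{equation}\label{eq:cancel}
|G|\Tr\hat f=\sum_Hc(H)Z(H)=\sum_{x\in C}Z(x,1,1).
\end{equation}
For $C=\{1\}$, Lemma~\ref{lem:w} lets us take $f(g,h)=w(\operatorname{ord}g,\operatorname{ord}h)$. Evaluating the trace by \eqref{eq:overlap} gives \eqref{eq:main}.

For general $C$, M\"obius inversion in the subgroup lattice shows that \eqref{eq:f} is solved by
\[
f(g,h)=\frac1{\varphi_2(K)}\sum_{L\le K}\mu(L,K)\frac{|L\cap C|}{|L|},\qquad K=\langle g,h\rangle,
\]
where $\varphi_2(K)$ is the number of generating pairs of $K$. This value depends only on the classes of the elements $g^ah^b$. So $\hat f$ is a known polynomial in the projectors onto the conditions $g^ah^b\in C'$.

For coprime $a,b$ such a projector is the conjugate of a diagonal one by a modular transformation, and is computable from the numerical data. For other $a,b$ we need the power maps on twist classes. Now $C''$ is the $n$th power of $C'$ exactly when the projectors onto $g\in C'$, $h\in C''$ and $g^{-n}h=1$ have non-zero product. Indeed, $(g,g^n)$ is a modular transform of $(1,g)$, and the vacuum module supplies a non-zero invariant there.

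Hence the left side of \eqref{eq:cancel} is computable, and $|C|$ is known from the character table $S_{\alpha p}/S_{0p}$. Finally, $Z(x,1,1)=Z(1,x,1)$ counts the $x$-stable primaries.
\end{proof}

For groups of prime exponent the matrix $S$ disappears altogether.

\begin{corollary}\label{cor:prime}
Suppose in addition that $G$ has prime exponent $\ell$. If the orbifold has $r$ primaries, of which $u$ are untwisted, and these form $b$ blocks, then
\[
r_\V=\frac{|G|}{\ell^3}\Big[r-(\ell^2+\ell+1)(u-\ell b)\Big].
\]
In particular, a $\Z_2\times\Z_2$ simple current extension has $(r-7u+14b)/2$ primaries.
\end{corollary}

\begin{proof}
Let $t(m,n)$ be the sum of $|S_{pq}|^2$ over $o_p=m$, $o_q=n$. Then $t(1,1)=\dim\cH(1,1)^G=b$. Unitarity of $S$ gives $t(\ell,1)=u-b$ and $t(\ell,\ell)=r-2u+b$. Now use $w(\ell,1)=-(\ell^2+\ell-1)\ell^{-3}$ and $w(\ell,\ell)=\ell^{-3}$.
\end{proof}

\section{The limits of deconstruction}\label{sec:limits}

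First, no change of weights can extend \eqref{eq:main} to further solvable groups.\footnote{Solvability is used only to know that permutation orbifolds are models.}

\begin{proposition}\label{prop:linear}
Let $G$ be solvable. If there are numbers $\omega(C,C')$ such that
$r_\V=|G|\sum\omega(C,C')\langle C,C'\rangle$ for all $G$-orbifolds, then $G$ has rank at most two.
\end{proposition}

\begin{proof}
Regard $\omega$ as a function on pairs, and define $c(H)$ for Abelian $H$ as in the proof of Theorem~\ref{thm:count}. Then
\[
\sum_{K\le H}c(K)=|H|\,Q(H),\qquad Q(H)=\sum_{C,C'}\omega(C,C')\,|H\cap C|\,|H\cap C'|.
\]
Fix $\X$ with $r_\X>1$. By \eqref{eq:trace}--\eqref{eq:perm}, every faithful $G$-set satisfies $r_\X^{|\Omega|}=\sum_Hc(H)\,r_\X^{|\Omega/H|}$. Apply this to the union of a regular orbit and an arbitrary $\Omega$.

The functions $\Omega\mapsto r_\X^{|\Omega/H|}$ are characters of the monoid of $G$-sets. Two subgroups give the same function exactly when their coset spaces have the same permutation character. Such equivalent subgroups have the same order and meet each class equally often, so they have the same $Q$. By linear independence of characters, $c(1)=1$, and $c$ sums to zero over every other equivalence class.

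Let $H\ne1$, and assume that $c$ vanishes on the non-trivial subgroups of smaller order. Then $c(H)=|H|Q(H)-1$ is constant on the equivalence class of $H$, so it is zero. Thus $Q(H)=1/|H|$ for all Abelian $H$. If $H\cong\Z_\ell^3$, the sum of $\omega$ over the pairs generating $H$ is empty, and so
\[
0=\sum_{K\le H}\mu(K,H)Q(K)=\ell^{-3}(1-\ell)(1-\ell^2)(1-\ell^3),
\]
a contradiction.
\end{proof}

To exclude every possible procedure we need more. Call two models with chosen twisters \emph{indistinguishable} if some bijection of their primaries preserves all numerical data and matches the twisters. Our bijections will conjugate only some factors of a tensor product. The next lemma shows that this operation survives a permutation orbifold, as the formulas of \cite{B02} suggest.

\begin{lemma}\label{lem:conj}
Let $G$ act factorwise on $\V_1\otimes\X^{\otimes\Omega}$, by permutations on the second factor, and suppose that the orbifold is a model. Then its numerical data have a symmetry that acts on untwisted primaries by $(M_1\otimes M,\xi)\mapsto(M_1\otimes M',\xi)$. Here $M'$ is the contragredient of $M$, and both carry the standard action.
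\end{lemma}

\begin{proof}
Let $M$ be an irreducible $g$-twisted module of $\X^{\otimes\Omega}$. Then $M'$ is $g^{-1}$-twisted. Applying a permutation that reverses each cycle of $g$ turns it into a $g$-twisted module $M^\sigma$. The bijection $M\mapsto M^\sigma$ works cycle by cycle and commutes with all permutations of $\Omega$. Using the standard actions, put $\sigma T_{M,h}=T_{M^\sigma,h}$. Permutations preserve the standard normalization, so $\sigma$ commutes with $G$.

Both $\sigma$ and the modular action factorize over the orbits of $\langle g,h\rangle$ on $\Omega$, so consider one orbit. As the group is Abelian, some permutation $\iota$ of this orbit conjugates each group element to its inverse. The matrix $-1\in\SL_2(\Z)$ acts on the argument $v$ by $(-1)^{L[0]}=e^{L_1}(-1)^{L_0}$, which transposes zero modes \cite{Zhu}. It therefore sends $T_{M,h}$ to $T_{M',h^{-1}}$, since transposition preserves the standard normalization. The labels of an $h$-stable module are constant along the orbit, so $\iota$ sends $T_{M',h^{-1}}$ to $T_{M^\sigma,h}$.

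Thus $\sigma=\iota\circ(-1)$, with the same $\iota$ for all modular transforms of $(g,h)$. It follows that $\sigma$ commutes with $\SL_2(\Z)$ and preserves the value of a trace function on the vacuum vector.

The modules $M_1\otimes M$ and $M_1\otimes M^\sigma$ have the same stabilizer and cocycle. By Lemma~\ref{lem:res} and \eqref{eq:Tp}, the operator $1\otimes\sigma$ permutes the primaries by $(M_1\otimes M,\xi)\mapsto(M_1\otimes M^\sigma,\xi)$, preserving $S$ and the characters. The characters give the weights, and $S$ gives the dimensions and fusion rules.
\end{proof}

Evans and Gannon \cite[Theorem~4]{EG} show that every $3$-cocycle of a solvable group is the anomaly of an action on a holomorphic algebra, whose orbifold has the corresponding twisted double as its module category. Their algebras are extensions of permutation orbifolds, so they satisfy our positivity condition.

Fix an odd prime $\ell$, and put $\zeta=e^{2\pi i/\ell}$ and $A=\Z_\ell^3$. Let $\Y$ be a holomorphic model on which $A$ acts with anomaly
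\[
\psi(a,a',a'')=\zeta^{a_1a'_2a''_3},
\]
and from now on let $\X=\Y^A$.

Recall the twisted double of an Abelian group with cocycle $\psi$ \cite{DPR}. A primary of \emph{flux} $u$ is an irreducible projective representation $\rho$ with multiplier $\theta_u$, and its twist is the scalar $\rho(u)$. The action of $a$ on a product of fluxes $u,u'$ carries an extra factor $\gamma_a(u,u')$. Here
\begin{equation}\label{eq:dpr}
\theta_u(a,b)=\frac{\psi(u,a,b)\psi(a,b,u)}{\psi(a,u,b)},\qquad
\gamma_a(u,u')=\frac{\psi(u,u',a)\psi(a,u,u')}{\psi(u,a,u')}.
\end{equation}
By \eqref{eq:eps}, the function $Z$ of $\Y$ is $\mathbf a\mapsto\zeta^{\det\mathbf a}$ on $A^3$, up to a conventional replacement of $\zeta$ by $\zeta^{-1}$.

\begin{theorem}\label{thm:nilp}
Let $G$ be nilpotent of odd order. The numerical data determine the number of primaries of the deconstructed model for all twisters with twist group $G$ if and only if $G$ has rank at most two.
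\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:count}. Suppose that $G$ contains $\Z_\ell^3$. Since $\ell$ is odd, its Sylow $\ell$-subgroup has a normal subgroup of this type \cite[Theorem~5.4.15]{Gor}, which is then normal in $G$. Identify it with $A$. The image $\Omega$ of $G$ in $\operatorname{Aut}(A)$ is an $\ell$-group. Hence $n=|\Omega|$ is odd, and all elements of $\Omega$ have determinant $1$.

Let $G$ act on $\Omega$ and on itself by left multiplication. For $N\ge1$ the group $\Gamma=(A^\Omega\times A^\Omega)\rtimes G$ acts faithfully on
\[
\widetilde\V=\Y^{\otimes\Omega}\otimes\Y^{\otimes\Omega}\otimes(\X^{\otimes G})^{\otimes N}.
\]
The orbifold $\W=\widetilde\V^\Gamma$ is a permutation orbifold of $\X$ by $G$, so it is a model. The map $\pi\colon A^\Omega\to A$, $\pi(f)=\sum_{t\in\Omega}t\cdot f(t)$, is $G$-equivariant. We therefore have two surjective homomorphisms
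\[
\pi_\pm\colon\Gamma\to G,\qquad (f,f')\,g\mapsto\big(\pi(f)\pm\pi(f')\big)\,g .
\]
The irreducible representations of $\Gamma$ that factor through $\pi_\pm$ form a twister $\g_\pm$ of $\W$. Its twist group is $G$, and its deconstructed model is $\V_\pm=\widetilde\V^{\ker\pi_\pm}$.

Apply Lemma~\ref{lem:conj} to the second copy of $\X^{\otimes\Omega}$. An irreducible representation of $\Gamma$ is given by a character $(\chi,\chi')$ of $A^\Omega\times A^\Omega$ and an irreducible character $\xi$ of its stabilizer in $G$. The symmetry inverts $\chi'$ and keeps $\chi$ and $\xi$. This is pull-back along the automorphism $f'\mapsto-f'$, which exchanges $\pi_+$ and $\pi_-$. So $(\W,\g_+)$ and $(\W,\g_-)$ are indistinguishable.

It remains to count primaries. The group $\ker\pi_\pm$ is Abelian of order $\ell^{6n}$. It acts factorwise on the copies of $\Y$, and permutes the copies of $\X$ through $-\pi(f)\mp\pi(f')\in A$. For $\mathbf a\in A^3$ put
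\[
F(\mathbf a)=\sum_{\sum_t t\cdot\mathbf b_t=\mathbf a}\ \prod_{t\in\Omega}\zeta^{\det\mathbf b_t},
\qquad z(\mathbf a)=r_\X^{\,|G|/|\langle\mathbf a\rangle|},
\]
where each $\mathbf b_t$ runs over $A^3$. Equation~\eqref{eq:trace} with $f=1$, together with \eqref{eq:perm}, gives
\[
r_{\V_\pm}=\ell^{-6n}\sum_{\mathbf a,\mathbf a'\in A^3}F(\mathbf a)F(\mathbf a')\,z(\mathbf a\pm\mathbf a')^N .
\]
The function $z$ has a strict maximum at $0$, and $F(-\mathbf a)=\overline{F(\mathbf a)}$. As $N\to\infty$, the quantities $\ell^{6n}z(0)^{-N}r_{\V_\pm}$ therefore tend to $\sum|F(\mathbf a)|^2$ and $\sum F(\mathbf a)^2$ respectively. These limits agree only if $F$ is real, that is, even.

Since $\det t=1$ for $t\in\Omega$, the function $F$ is the $n$-fold convolution of $\zeta^{\det}$. The Fourier transform $\Phi$ of $\zeta^{\det}$ is real, because $\det(-\mathbf a)=-\det\mathbf a$. If $F$ were even, then $\Phi^n$ would be even. As $n$ is odd, so would $\Phi$, and hence $\zeta^{\det}$. This is false for odd $\ell$. Thus $r_{\V_+}\ne r_{\V_-}$ for large $N$.
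\end{proof}

Even in rank at most two, the total in \eqref{eq:main} cannot be resolved into its individual terms.

\begin{theorem}\label{thm:ab}
Let $G$ be Abelian of odd order, and consider all twisters with twist group $G$.
\begin{enumerate}
\item[(a)] The numerical data always determine the list of pairs (quantum dimension, conformal weight) of the deconstructed model if and only if $G$ is cyclic.
\item[(b)] They always determine its fusion rules, up to relabeling, if and only if $G$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
For cyclic $G$ all the cocycles are trivial. A block $\mathfrak b$ then comes from an orbit of length $|G|/|\mathfrak b|$, which fixes the dimensions, and the weight is the least one in the block \cite{B19}. For trivial $G$ there is nothing to prove. The converses use one construction.

Let $U=U_1\times G$ be Abelian, with a surjection $(\alpha,\beta)\colon U\to A\times A$. Let $\Y_0$ be holomorphic with a faithful anomaly-free action of $U$. Let $u\in U$ act on $\Y\otimes\Y\otimes\Y_0$ by $(\alpha u,\pm\beta u,u)$, and call the orbifolds $\W_\pm$. They are the extensions of $\X\otimes\X\otimes\Y_0^U$ by the simple currents
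\[
\big(\chi,\ \chi',\ (\chi\circ\alpha)^{-1}(\chi'\circ\beta)^{\mp1}\big),\qquad\chi,\chi'\in\hat A .
\]
Charge conjugation of the second factor preserves the numerical data and exchanges these two groups of currents.

By surjectivity, a non-trivial current has a non-trivial third component. All primaries of $\Y_0^U$ are simple currents, so there are no fixed points. In that case the primaries of the extension are the neutral orbits, its characters are the orbit sums, and its $S$ matrix is the old one multiplied by the number of currents \cite{FSS}.

Hence $\W_+$ and $\W_-$, each with the twister of characters trivial on $U_1$, are indistinguishable. The twist group is $G$. The deconstructed models $\V_\pm$ are the $U_1$-orbifolds, whose categories are the doubles of $U_1$ twisted by $\psi_\pm=\alpha^*\psi\cdot(\beta^*\psi)^{\pm1}$. If $G$ maps onto $\Z_\ell^k$, it suffices to define $(\alpha,\beta)$ on $U_1$ with an image of codimension $k$.

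\smallskip
(a) Choose $\ell$ so that $G$ maps onto $\Z_\ell^2$. Take
\[
(x,y,z,s)\in U_1=\Z_\ell^3\times\Z_{\ell^2},\qquad \alpha=(x,y,z+s),\quad\beta=(x,y,z-s).
\]
Then $\psi_+=\zeta^{2xy'z''}$ and $\psi_-=\zeta^{2xy's''}$. By \eqref{eq:dpr}, primaries of dimension $1$ occur exactly for the fluxes $u$ whose three coordinates entering $\psi_\pm$ vanish modulo $\ell$. They are ordinary characters $\chi$ of $U_1$, with twist $\chi(u)$. For $\psi_+$ we may take $u=(0,0,0,1)$ and obtain a twist of order $\ell^2$. For $\psi_-$ every such flux satisfies $\ell u=0$. So $\V_+$ has a primary of dimension $1$ whose weight has denominator $\ell^2$, and $\V_-$ has none.

\smallskip
(b) Let $\ell$ divide $|G|$. Take
\[
(v,s,z)\in U_1=\Z_\ell^2\times\Z_{\ell^2}^2\times\Z_\ell,\qquad\alpha=(v+s,z),\quad\beta=(v-s,z).
\]
Then $\psi_\pm=\zeta^{b_\pm(u,u')z''}$, with bilinear forms $b_\pm$ whose antisymmetrizations are
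\[
B_+=2\det(v,v')+2\det(s,s'),\qquad B_-=2\det(v,s')+2\det(s,v').
\]
Both are non-degenerate in $(v,s)$ modulo $\ell$. By \eqref{eq:dpr}, the simple currents form the group $\ell U_1\times\hat U_1$. Their $\ell$th powers are the characters trivial on the $\ell$-torsion subgroup $U_1[\ell]$.

The primaries of dimension $\ell$ are those whose flux $u$ has $z=0$ and is non-zero modulo $\ell$. Their multiplier is $\theta_u(a,a')=\zeta^{B_\pm(u,a)z(a')}$. A character fixes such a primary exactly when it is trivial on the radical
\[
R_u=\{a\mid z(a)=0,\ B_\pm(u,a)=0\}.
\]

Consider the following property of the fusion rules: some primary $p$ of dimension $\ell$ is fixed by a non-trivial $\ell$th power of a simple current, and $p^{\otimes\ell}$ contains the vacuum. The second condition forces $u\in U_1[\ell]$. The first then forces $B_\pm(u,\cdot)$ to vanish on $U_1[\ell]$, which is impossible for $B_+$.

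For $B_-$ take $u=(v,0,0)$ with $v\ne0$, and let $p$ be the primary of this flux on which $R_u$ acts trivially. It is fixed by $\zeta^{B_-(u,\cdot)}$, a non-trivial character trivial on $U_1[\ell]$. For $a\in R_u$ the factors $\gamma_a$ are trivial on multiples of $u$. So $p^{\otimes\ell}$ is a sum of characters trivial on $R_u$. All such characters fix $p$, hence also $p^{\otimes\ell}$, which must therefore contain the vacuum. Thus $\V_-$ has the property and $\V_+$ does not.
\end{proof}

\section{Examples: a symmetric product and a simple current extension}\label{sec:ex}

As a check, take the $3$-fold symmetric product of the moonshine module, deconstructed in \cite{B19}, with either of its two twisters of twist group $\mathbb S_3$. Its $S$ matrix is that of the double of $\mathbb S_3$. The sums $t(m,n)$ from the proof of Corollary~\ref{cor:prime} that contribute to \eqref{eq:main} are as follows.
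\[
\begin{array}{c|ccccc}
(m,n)&(1,1)&(2,1)&(2,2)&(3,1)&(3,3)\\\hline
t(m,n)&1&1&1&1&2\\
w(m,n)&1&-5/8&1/8&-11/27&1/27
\end{array}
\]
We get $r_\V=6\left(1-\frac12-\frac13\right)=1$, as required for a holomorphic model.

For an example with an actual ambiguity, let $\ell=3$ and $\W=\X\otimes\X$. Take the twister $\{(\chi,\chi^{-1})\}\cong\Z_3^2$, where $\chi$ runs over the characters of $A$ that depend only on the first two coordinates $(x,y)$. The model $\X$ has $27$ primaries of flux zero and $3$ for each other flux, so $r=105^2$.

A primary of $\W$ is untwisted when its two fluxes have the same $(x,y)$. This gives $u=33^2+8\cdot9^2=1737$. These primaries form $117$ blocks of size $9$, $216$ blocks of size $3$ and $36$ fixed points, so $b=369$.

The first two kinds of block yield $117+3\cdot216=765$ primaries of $\V$. Each fixed point has dimension $9$, and yields either nine primaries of dimension $1$ or one of dimension $3$. Both dimensions are admissible. No fixed point is self-conjugate, so the indicator test gives no information. Corollary~\ref{cor:prime} gives
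\[
r_\V=\tfrac13\big[11025-13\,(1737-1107)\big]=945 .
\]
The fixed points therefore contribute $180$ primaries, which means that exactly $18$ of them split.

This can be confirmed directly. The category of $\V$ is the double of $\Z_3^4$ twisted by $\zeta^{xy'(z_1''+z_2'')}$. It is the product of the category of $\X$ with the untwisted double of $\Z_3$, and has $105\cdot9=945$ simple objects.

\section{Summary and outlook}

When the twist group has rank at most two, the number of primaries of the deconstructed model, and the number of its twisted modules in each sector, follow from the modular data of the orbifold. No cocycle has to be identified, and no assumption of self-conjugacy is needed. For Abelian twist groups of odd order we have found the exact range of the numerical data. They always determine the fusion rules only in rank zero, the dimensions and weights only up to rank one, and the number of primaries only up to rank two. The last statement holds for all nilpotent groups of odd order.

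We have not settled the converse for arbitrary twist groups. For solvable groups containing $\Z_\ell^3$, Proposition~\ref{prop:linear} excludes formulas of the shape \eqref{eq:main}, but not every conceivable procedure. The smallest case left open here is $\Z_2^3$. Charge conjugation fixes simple currents of order two, so the construction of Section~\ref{sec:limits} cannot reach it. Groups of higher rank without Abelian normal subgroups would also need a different method.

\end{document}
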